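\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,enumerate,url}

\DeclareMathOperator{\var}{\mathsf{var}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bF}{\mathbf F}\newcommand{\bH}{\mathbf H}\newcommand{\bI}{\mathbf I}
\newcommand{\bJ}{\mathbf J}\newcommand{\bK}{\mathbf K}\newcommand{\bL}{\mathbf L}
\newcommand{\bP}{\mathbf P}\newcommand{\bU}{\mathbf U}\newcommand{\bV}{\mathbf V}
\newcommand{\bY}{\mathbf Y}\newcommand{\bZ}{\mathbf Z}
\newcommand{\ba}{\mathbf a}\newcommand{\bb}{\mathbf b}\newcommand{\bc}{\mathbf c}
\newcommand{\bd}{\mathbf d}\newcommand{\be}{\mathbf e}\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}\newcommand{\br}{\mathbf r}\newcommand{\bs}{\mathbf s}
\newcommand{\bu}{\mathbf u}\newcommand{\bv}{\mathbf v}\newcommand{\bw}{\mathbf w}
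\newcommand{\bx}{\mathbf x}
\newcommand{\dual}{\overleftarrow}
\newcommand{\idR}{\ensuremath{(\blacktriangleright)}}
\newcommand{\idL}{\ensuremath{(\blacktriangleleft)}}
\newcommand{\idS}{\ensuremath{(\mathrm S)}}
\newcommand{\idD}{\ensuremath{(\mathrm D)}}
\newcommand{\idO}{\ensuremath{(\mathrm O)}}
\newcommand{\idQ}{\ensuremath{(\mathrm Q)}}
\newcommand{\SD}{\Sigma_{\mathrm D}}
\newcommand{\SO}{\Sigma_{\mathrm O}}

\begin{document}

\title[Cross varieties of $J$-trivial monoids]{A short proof of the characterization of Cross varieties of $J$-trivial monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gusev, Lee, and Zhang proved that there are exactly 14 almost Cross varieties of $J$-trivial monoids, and that a variety of $J$-trivial monoids is Cross precisely when it contains none of them.
A simpler proof is given here.
It bounds the number of variables needed to define a subvariety, and it neither computes nor quotes any lattice of subvarieties.
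Apart from standard facts, it assumes only the known generators and the non-finite basis property of five of the varieties.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A variety of algebras is \textit{Cross} if it has a finite basis of identities, is generated by a finite algebra, and has only finitely many subvarieties.
Every finite group generates a Cross variety~\cite{OP64}, but many finite monoids do not.
The Cross varieties in a class of monoids are usually described by listing the minimal non-Cross varieties in the class, which are called \textit{almost Cross}.

For aperiodic monoids with central idempotents, the list consists of the varieties $\bY_1,\bY_2$ of Jackson~\cite{Jac05} and the variety~$\bL$ of Lee~\cite{Lee13}.
Gusev~\cite{Gus25} showed that passing to commuting idempotents adds the varieties $\bF$~\cite{GV18}, $\bI$~\cite{Gus20}, and~$\bP$, together with their duals.
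Gusev, Lee, and Zhang \cite[Theorem~5.1]{GLZ26} then settled the case of $J$-trivial monoids.
Here five more varieties appear: the variety~$\bZ$ of Zhang and Luo~\cite{ZL19}, and the varieties $\bK$~\cite{GS22} and~$\bH$ with their duals.
Gusev~\cite{Gus26} has since extended the list to all aperiodic monoids, building on the structural results of \cite{GLZ26,GV18}.

The proof in~\cite{GLZ26} computes the subvariety lattices of~$\bH$ and~$\bZ$ and quotes those of $\bF$, $\bI$, $\bK$, $\bL$, $\bP$, $\bY_1$, $\bY_2$ and of several auxiliary varieties.
It also uses a basis theorem from~\cite{GS22}, a classification from~\cite{Gus25}, a local finiteness theorem, and a number of exclusion criteria.
Some of these results are substantial; the lattice of~$\bF$ alone is the hardest part of the memoir~\cite{GV18}.

The purpose of this article is to prove the same theorem without them.
Three observations make this possible.
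First, subvarieties need not be identified: it is enough to bound the number of variables in their defining identities.
This leads to a short treatment of~$\bF$.
Second, outside~$\bF$ and up to duality, the varieties that must be shown to be Cross are all covered by one reduction and one bound, whether or not $xhx$ is an isoterm.
The reduction also shows what it means to exclude~$\bH$ and~$\bP$.
Third, the 14 varieties need not be proved minimal one at a time: once their exclusion is known to force the Cross property, it suffices that they are non-Cross and pairwise incomparable.

Several of the tools are borrowed.
Deriving an identity by interchanging adjacent occurrences is a standard method; see Jackson and Sapir~\cite{JS00}.
Proposition~\ref{P:reduction} merges and shortens reductions of Lee \cite{Lee12,Lee13} and of Gusev and Sapir \cite[Section~3]{GS22}, and Proposition~\ref{P:bound} extends an argument of Gusev \cite[Section~4]{Gus25}.
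The depth of a variable comes from Gusev and Vernikov~\cite{GV18}, and the case division in Proposition~\ref{P:sorting} follows \cite{GS22,GLZ26}.
All of this is proved below; beyond standard facts, only Proposition~\ref{P:known} is quoted.

Section~\ref{S:prelim} contains the reduction and the bound.
Sections~\ref{S:nfg} and~\ref{S:fg} introduce the 14 varieties and derive the consequences of excluding them.
The theorem is stated and proved in Section~\ref{S:main}.

\section{Preliminaries}\label{S:prelim}

All varieties are varieties of monoids.
See~\cite{BS81} for background on universal algebra.

\subsection{Words and identities}

The empty word is~$1$, and $x^+=\{x,x^2,\ldots\}$.
To \textit{delete} a variable from an identity is to substitute~$1$ for it.
The leftmost occurrence of a variable in a word is its \textit{first} occurrence, and the others are \textit{later} occurrences.
A variable is \textit{simple} in a word if it occurs exactly once.
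If $t_1,\ldots,t_\ell$ are all the simple variables of $\bu=\bu_0\prod_{i=1}^\ell(t_i\bu_i)$, then the possibly empty word~$\bu_i$ is \textit{block}~$i$ of~$\bu$.
The \textit{dual}~$\dual\bV$ of a variety~$\bV$ is obtained by reversing its identities.

The following identities are used throughout:
\begin{align*}
xhx&\approx xhx^2, \tag{$\blacktriangleright$}\\
xhx&\approx x^2hx, \tag{$\blacktriangleleft$}\\
xhytxy&\approx xhytyx, \tag{S}\\
xhxyty&\approx xhyxty, \tag{D}\\
xhyxty&\approx xhxyxty. \tag{O}
\end{align*}
The identity \idS\ interchanges adjacent later occurrences, and \idD\ is self-dual.
The identity \idO\ implies~\idR, which implies $x^2\approx x^3$.

A set~$W$ of words is \textit{stable} for~$\bV$ if $\bu\in W$ and $\bV\models\bu\approx\bv$ imply $\bv\in W$.
A word~$\bw$ is an \textit{isoterm} if $\{\bw\}$ is stable.
Say that a variety~$\bU$ is \textit{determined} by a family of sets if the varieties containing~$\bU$ are exactly those for which all these sets are stable.
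In that case, $\bU$ satisfies an identity if and only if no single application of the identity takes a word out of one of the sets.
The following observation makes such checks short; it applies to all the sets used below, except those for~$\bF$.
\begin{itemize}
\item[$(\dagger)$] Suppose that no factor $xy$ with $x\ne y$ occurs twice in~$\bw$.
Then, whenever a substitution maps a word onto a factor of~$\bw$, it maps each non-simple variable to a power of a single variable.
\end{itemize}

\subsection{A criterion for Cross varieties}

The \textit{rank} of a variety is the least~$N$ such that it can be defined by identities in at most~$N$ variables, or~$\infty$ if there is no such~$N$.
Commutative varieties have rank at most~$2$.

\begin{lemma}\label{L:Cross}
A variety is Cross if and only if it is locally finite and the ranks of its subvarieties have a finite bound.
In particular, subvarieties of Cross varieties are Cross.
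\end{lemma}

\begin{proof}
A Cross variety is locally finite because it is finitely generated.
Each of its finitely many subvarieties is finitely based, since otherwise imposing its identities one at a time would give an infinite descending chain.

Conversely, let~$\bV$ be locally finite and let~$N$ be a bound.
The free monoid of~$\bV$ on~$N$ generators is finite.
Its multiplication table gives a finite basis for~$\bV$, and distinct subvarieties induce distinct congruences on it.
So~$\bV$ has finitely many subvarieties.
The varieties generated by its finitely generated free monoids thus form a finite chain with join~$\bV$, and one of them equals~$\bV$.
\end{proof}

\subsection{Varieties of $J$-trivial monoids}

It is well known that a variety consists of $J$-trivial monoids if and only if it is contained in
\[ \bJ_n=\var\{x^{n+1}\approx x^n,\ (xy)^n\approx(yx)^n\} \]
for some $n\ge2$; compare \cite[Fact~2.1]{GS22}.
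Put $\bar x=x^2$, $\bar y=y^2$, and $\be=(\bar x\bar y)^2$.

\begin{lemma}\label{L:basic}
Let $\bV\subseteq\bJ_n$.
\begin{enumerate}[\rm(i)]
\item If\/ $\bV$ is noncommutative, then the two sides of any identity of\/~$\bV$ have the same non-simple variables, and the same simple variables in the same order.
\item If\/ $\bV$ satisfies \idS, then it is locally finite.
\item Suppose that $\bV$ satisfies \idR\ and $xhy^2x\approx xh\bw$, where $\bw$ is a word in $x,y$ with a factor~$xy$.
Then $\bV$ satisfies $xh\bar y\bar x\approx xh\be$ and \idS.
If it also satisfies \idL, then it satisfies \idO.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Otherwise, deleting variables gives $xy\approx yx$, or $x^p\approx x^q$ with $p\le1$ and $p<q$.
In the latter case $x\approx x^2$ follows, so that $xy\approx(xy)^n\approx(yx)^n\approx yx$.

(ii) A word in $x_1,\ldots,x_N$ has at most~$N$ first occurrences, and each stretch of later occurrences can be rewritten as $x_1^{e_1}\cdots x_N^{e_N}$ with all $e_i\le n$.

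(iii) Note that $\bV\subseteq\bJ_2$.
Substitute $\bar y$ for~$y$ and $h\bar y$ for~$h$, and multiply by~$x$ on the right.
By~\idR, the result is $xh\bar y\bar x\approx xh(\bar y\bar x)^k$ with $k\ge2$, that is, $xh\bar y\bar x\approx xh\be$.
Interchanging~$x$ and~$y$ gives $yt\bar x\bar y\approx yt\be$.
Hence both sides of \idS\ equal $xhyt\be$ in~$\bV$.
Given~\idL, both sides of \idO\ equal $xh\be ty$.
\end{proof}

\subsection{Elementary identities}

Let $\SD=\{\idS,\idD\}$ and $\SO=\{\idS,\idO\}$.
These systems permit the following moves.
\begin{enumerate}[\ (a)]
\item Under $\SD$, a later occurrence can be interchanged with an adjacent occurrence of any non-simple variable.
\item Under $\SO$, one has $\ba\bb x\bc\approx\ba x\bb x\bc$ whenever $x$ occurs in~$\ba$ and every variable of~$\bb$ is non-simple in $\ba\bb x\bc$.
\end{enumerate}
Rule~(a) is immediate.
Rule~(b) is \idR\ when $\bb=1$.
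It follows from \idO\ when~$\bb$ is one first occurrence, and from \idR\ and \idS\ when~$\bb$ is one later occurrence.
In general it follows by induction, since in the given context $y\bb x\approx yx\bb x\approx xyx\bb x\approx xy\bb x$.

The \textit{compact form} of a word is obtained by keeping all first occurrences and, in each block, only the rightmost later occurrence of each variable.
By~(b), every word equals its compact form under~$\SO$.

An identity is \textit{elementary} if it has one of the forms
\begin{gather}
x^{e_0}\prod_{i=1}^\ell(t_ix^{e_i})\approx x^{f_0}\prod_{i=1}^\ell(t_ix^{f_i}), \label{E1}\\
\bp\ba\bq\approx\bp\bb\bq,\quad\text{where }\ \bp\in\{1\}\cup x^+h\ \text{ and }\ \bq=\prod_{i=1}^\ell(t_ix^{e_i}y^{f_i}). \label{E2}
\end{gather}
Here $\ell,e_i,f_i\ge0$, the variables of~$\ba$ are exactly~$x$ and~$y$, and~$\bb$ is a rearrangement of~$\ba$.
The variable~$x$, and in~\eqref{E2} also~$y$, is required to be non-simple on both sides.

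\begin{proposition}\label{P:reduction}
Let $\Sigma\in\{\SD,\SO\}$.
Any noncommutative variety $\bV\subseteq\bJ_n$ that satisfies~$\Sigma$ is defined by~$\Sigma$ and elementary identities.
\end{proposition}

\begin{proof}
Let $\bV\models\bu\approx\bv$.
By Lemma~\ref{L:basic}(i), the blocks of~$\bu$ and~$\bv$ correspond.
The two words will be made equal by using~$\Sigma$ and elementary identities of~$\bV$.
When $\Sigma=\SO$, both are kept in compact form.

\medskip
\noindent\textsc{Step 1}: making corresponding blocks rearrangements of each other.
Treat each non-simple variable~$x$ in turn.
Deleting the other non-simple variables from $\bu\approx\bv$ gives an identity~$\sigma$ of the form~\eqref{E1}.
If the occurrences of~$x$ in each block of one of the two words are consecutive, then~$\sigma$ applies to that word.
Afterwards~$x$ occurs equally often in corresponding blocks, and the other variables are undisturbed.
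Under~$\SD$, the occurrences can always be made consecutive by~(a).

Under~$\SO$, the remaining case is that the first two occurrences of~$x$ lie in one block~$i$ of~$\bu$ and in one block~$j$ of~$\bv$, say with $i\ge j$.
Square the second~$x$ in~$\bu$ by~\idR, and apply~$\sigma$ while ignoring the first~$x$.
Now~$x$ is distributed as in~$\bv$, except for one extra occurrence in block~$i$.
Pass to the compact form.
If $i=j$, then the extra occurrence disappears.
If $i>j$, then the case $i=j$ has been reached.

\medskip
\noindent\textsc{Step 2}: sorting the blocks.
Match the $k$th occurrence of each variable in~$\bu$ with its $k$th occurrence in~$\bv$.
If $\bu\ne\bv$, then $\bu=\bc\bs\bd$, where~$\bs$ consists of two occurrences that appear in the opposite order in~$\bv$.
They lie in one block~$i$ and belong to distinct variables $x,y$.
Let~$\bs'$ be~$\bs$ reversed.
It suffices to derive $\bu\approx\bc\bs'\bd$, since this lowers the number of inversions and preserves compactness.
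By~\idS, assume that the~$y$ in~$\bs$ is a first occurrence.
Under~$\SD$, assume the same of~$x$, by~(a).

Delete from $\bu\approx\bv$ all variables except $x$, $y$, the simple variables after block~$i$, and, if~$x$ occurs before block~$i$, the simple variable just before it.
Up to~\idS, the result is an identity $\bp\ba\bq\approx\bp\bb\bq$ of the form~\eqref{E2}, where~$\ba$ and~$\bb$ are what remains of block~$i$ in~$\bu$ and~$\bv$.
By (a) or by (b) and~\idS, each subsequent block of~$\bu$ can be made to contain the corresponding block of~$\bq$ as a factor.
If $\bp=x^kh$, then by~\idR\ the word~$\bc$ can be made to contain~$x^k$.
These preparations are undone after the identity is applied.

Under~$\SD$, let~$\bd'$ be~$\bd$ without its occurrences of $x,y$ in block~$i$.
Then
\[ \bu\approx\bc\ba\bd'\approx\bc\bb\bd'\approx\bc\bs'\bd, \]
where the outer steps use~(a).
Under~$\SO$, the elementary identity gives $\bc\ba\bd\approx\bc\bb\bd$.
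For $z\in\{x,y\}$, passing to compact forms keeps exactly one~$z$ from each of~$\ba$ and~$\bb$.
It is the leftmost one if the~$z$ in~$\bs$ is a first occurrence, because any other~$z$ of block~$i$ of~$\bu$ is still present in~$\bd$; otherwise it is the rightmost one.
These are the occurrences matched with~$\bs$, so the compact forms are $\bc\bs\bd$ and $\bc\bs'\bd$.
\end{proof}

For subvarieties of~$\bJ_n$, put $\bx_m=x\prod_{i=1}^m(h_ix)$ and $\br_m=\prod_{i=1}^m(h_ix^nt_iy^n)$, and consider the identities
\begin{gather*}
x^nhxtx^n\approx x^nhtx^n, \tag{Q}\\
\kappa_m:\ \bx_m\prod_{i=1}^m(t_ix)\approx\bx_m\,x\prod_{i=1}^m(t_ix),\qquad\quad \rho_m:\ xy\br_m\approx yx\br_m.
\end{gather*}
By~$\kappa_m$, an occurrence of~$x$ with at least~$m$ others on each side can be raised to any positive power.

\begin{lemma}\label{L:support}
If\/ $\bV\subseteq\bJ_n$ violates \idQ\ and satisfies an identity~\eqref{E1}, then for each~$i$, the exponents~$e_i$ and~$f_i$ are both zero or both positive.
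\end{lemma}

\begin{proof}
Suppose that $e_i>0=f_i$.
Multiply by~$xt_0$ on the left and by~$t_{\ell+1}x$ on the right, delete every~$t_j$ except~$t_i$ and~$t_{i+1}$, and substitute~$x^n$ for~$x$.
After renaming, this gives $x^nhx^ntx^n\approx x^nhtx^n$.
Substituting~$hx$ for~$h$ does not change the left side in~$\bV$, so \idQ\ follows.
\end{proof}

\begin{proposition}\label{P:bound}
Let $m\ge2$.
Suppose that $\bV\subseteq\bJ_n$ satisfies $\SD$ or~$\SO$, satisfies~$\kappa_m$, and satisfies \idQ\ or~$\rho_m$.
Then $\bV$ is Cross.
\end{proposition}

\begin{proof}
Let~$\bU$ be a noncommutative subvariety of~$\bV$, and let~$\Gamma$ consist of those of the identities $x^{n+1}\approx x^n$, \idS, $\kappa_m$, \idQ, $\rho_m$ that hold in~$\bU$.
Let~$\sigma$ be an elementary identity of~$\bU$ that does not follow from~$\Gamma$.
Replace it by an elementary identity that is equivalent modulo~$\Gamma$ and has~$\ell$ as small as possible.
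By Lemmas~\ref{L:Cross} and~\ref{L:basic}(ii) and Proposition~\ref{P:reduction}, it suffices to bound~$\ell$ in terms of~$m$.

Blocks can be merged by deleting variables~$t_i$.
In the other direction, any word can be inserted on both sides of an identity next to a~$t_i$ or at an end.
In particular, minimality excludes $e_i=f_i=0$.
Put $M=2m+1$.

\medskip
\noindent\textsc{Case 1}: $\sigma$ is~\eqref{E1}.
If~$\bU$ satisfies~\idQ, then~$\kappa_m$ and \idQ\ remove any occurrence of~$x$ with~$M$ others on each side.
So each side of~$\sigma$ may be assumed to contain at most~$2M$ occurrences of~$x$, and $\ell<4M$.
If~$\bU$ violates~\idQ, then all exponents are positive by Lemma~\ref{L:support}.
Were $\ell\ge M$, then~$\kappa_m$ would reduce blocks~$m$ and $m+1$ to~$x$ on both sides, and~$\sigma$ would be equivalent to the identity with $xt_{m+1}x$ replaced by~$x$.
Hence $\ell<M$.

\medskip
\noindent\textsc{Case 2}: $\sigma$ is~\eqref{E2}.
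If~$M$ consecutive blocks of~$\bq$ are positive powers of~$x$, then~$\kappa_m$ creates a factor~$x^n$ in the middle one.
Then~$\sigma$ is equivalent to the identity with these blocks merged into~$x^n$, contrary to minimality.
The same applies to~$y$.
So any~$M$ consecutive blocks contain both variables, and within any~$M^2$ consecutive blocks~$\kappa_m$ can create either~$x^n$ or~$y^n$.

Suppose that $\ell\ge2mM^2$.
Then~$\bq$ can be made to contain~$2m$ disjoint factors $x^n,y^n,\ldots,x^n,y^n$ in this order.
If $\rho_m\in\Gamma$, then~$\ba$ can be rearranged at will, so~$\sigma$ follows from~$\Gamma$.
Otherwise \idQ\ inserts~$x^n$ directly before the first of these factors~$y^n$, so~$\sigma$ is equivalent to its consequence $\bp\ba t_1x^ny^n\approx\bp\bb t_1x^ny^n$.
Both conclusions are contradictions, whence $\ell<2mM^2$.
\end{proof}

\section{Non-finitely generated almost Cross varieties}\label{S:nfg}

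This section deals with $\bF$, $\bH$, $\bL$, and~$\bP$.
Their minimality is left to Section~\ref{S:main}.

\subsection{The variety $\bF$}

Let
\[ \bF=\var\{\idR,\ x^2hx\approx x^2h,\ x^2y^2\approx y^2x^2\}. \]
The following rules hold in~$\bF$.
\begin{enumerate}[\ (F1)]
\item An occurrence of a variable that is preceded by two others can be inserted or removed.
\item Later occurrences and squares all commute with one another; in particular, \idS\ holds.
\item If $\bw$ contains~$x$ and has no simple variables, then $x\bw\approx\bw$.
\end{enumerate}
The first two are immediate from~\idR\ and the other defining identities, and the third holds because $\bw\approx\bw^2x^2\approx x^2\bw^2$.
Also $(xy)^2\approx(xy)^2(yx)^2\approx(yx)^2(xy)^2\approx(yx)^2$, so $\bF\subseteq\bJ_2$.

Put $\bw_0=z_0$ and $\bw_k=\bw_{k-1}z_kz_{k-1}$, so that $\bw_k=z_0\,z_1z_0\,z_2z_1\cdots z_kz_{k-1}$, and let
\[ \varphi_k:\ \bw_k\approx z_0\bw_k. \]
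Equivalent identities appear in \cite{GV18,GLiZ}.
The \textit{index} of a subvariety of~$\bF$ is the least~$k$ for which it satisfies~$\varphi_k$, or~$\infty$ if there is none.
A noncommutative subvariety has positive index.

By~(F1), it suffices to study words in which no variable occurs more than twice; call them \textit{reduced}.
In a reduced word, $x$ \textit{encloses}~$z$ if the first~$z$ lies between two occurrences of~$x$.
Simple variables have \textit{depth}~$0$.
The depth of any other variable is one more than the least depth of a variable that it encloses, where $\min\varnothing=\infty$.
This is a recursion from right to left on first occurrences.

\begin{lemma}\label{L:cut}
Let $\ba\bc$ be a reduced word and let $d\ge1$.
Write $\bc=\bc_1\cdots\bc_d$, where $\bc_1\cdots\bc_j$ is the longest prefix of\/~$\bc$ containing no first occurrence of a variable of depth less than $d-j$.
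Then for $1\le j\le d$, the word $\ba\bc_1\cdots\bc_j$ contains two occurrences of each of its variables of depth greater than $d-j$ and, if $j\ge2$, of each variable of\/~$\bc_{j-1}$.
\end{lemma}

\begin{proof}
A variable of depth greater than $d-j$ is non-simple.
If only its first occurrence lay in $\ba\bc_1\cdots\bc_j$, it would enclose the variable just after this prefix, whose depth is less than $d-j$.
This is impossible.
Each occurrence in~$\bc_{j-1}$ is either a second occurrence or belongs to a variable of depth greater than $d-j$.
\end{proof}

\begin{lemma}\label{L:rigid}
Let $\bu\approx\bv$ be an identity between reduced words that holds in a noncommutative subvariety of\/~$\bF$ of index~$k$, and let $0\le i<k$.
\begin{enumerate}[\rm(i)]
\item The words $\bu$ and $\bv$ have the same variables of depth~$i$.
\item If $i+1<k$ and $z$ has depth~$i$, then every variable occurs equally often before the first~$z$ in~$\bu$ and in~$\bv$.
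\end{enumerate}
\end{lemma}

\begin{proof}
Use induction on~$i$.
Part~(i) for $i=0$ follows from Lemma~\ref{L:basic}(i).
For $i>0$, the induction hypothesis shows that a variable of depth less than~$i$ is enclosed by the same variables in both words, and (i) follows.

For~(ii), choose $z_1=z,z_2,\ldots,z_{i+1}$ of depths $i,i-1,\ldots,0$, each enclosing the next in~$\bu$ and hence in~$\bv$.
As~$z_j$ cannot enclose~$z_{j+2}$, these variables form the subsequence $z_1\,z_2z_1\cdots z_{i+1}z_i$ in both words.
Suppose that some variable~$z_0$ occurs~$p$ times before the first~$z_1$ in one word and more often in the other, so that $p\le1$.
Delete all variables except $z_0,\ldots,z_{i+1}$, multiply by~$z_0^{1-p}$ on the left, and substitute $z_1z_0$ for~$z_1$.
By~(F1), the result is~$\varphi_{i+1}$, contrary to $i+1<k$.
\end{proof}

\begin{proposition}[{see \cite[Proposition~6.1]{GV18}}]\label{P:F}
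Every proper subvariety of\/~$\bF$ is Cross.
\end{proposition}

\begin{proof}
Let $\bV\subseteq\bF$ be noncommutative of index~$k$, and let $\bV\models\bu\approx\bv$ with $\bu,\bv$ reduced.
It will be shown that $\bu\approx\bv$ holds in~$\bF$ if $k=\infty$, and follows from identities of~$\bV$ in at most $k+2$ variables otherwise.
Since the index does not increase on passing to a subvariety, Lemmas~\ref{L:Cross} and~\ref{L:basic}(ii) then give the result.

\medskip
\noindent\textsc{Step 1}: variables of depth at least~$k$.
Let $\bu=\ba x\bc$ display the first occurrence of such a variable.
If~$k$ is finite, factorize~$\bc$ by Lemma~\ref{L:cut} with $d=k$.
By~(F1),
\[ \bu\approx\ba\cdot x\cdot\bc_1x\cdot\bc_2\bc_1\cdots\bc_k\bc_{k-1}, \]
so~$\varphi_k$ gives $\bu\approx\ba x^2\bc$.
If $k=\infty$, take~$d$ so large that $\bc_2=1$.
Then $\ba x\bc_1\approx\ba(x\bc_1)^2$ by Lemma~\ref{L:cut} and~(F1), and (F3) gives the same conclusion.
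Now remove the third~$x$.

By Lemma~\ref{L:rigid}(i), this can be repeated until every variable of depth at least~$k$ appears as a square in both~$\bu$ and~$\bv$.
Regard each such square as one \textit{unit}, and each remaining occurrence as one unit.
Then~$\bv$ is a rearrangement of the units of~$\bu$.

\medskip
\noindent\textsc{Step 2}: sorting the units.
If $\bu\ne\bv$, then $\bu=\ba\bs\bc$, where~$\bs$ consists of two units that appear in the opposite order in~$\bv$.
Let~$\bs'$ be~$\bs$ with these units interchanged.
By induction on the number of inversions, it suffices to derive $\bu\approx\ba\bs'\bc$.
This follows from~(F2) unless one unit is the first occurrence of a variable~$y$ of depth less than~$k$.
By Lemma~\ref{L:rigid}(ii), $k$ is then finite and every such unit in~$\bs$ has depth $d=k-1$.
Let~$x$ be the variable of the other unit.
If $d=0$, deleting all variables except $x,y$ gives $\bs\approx\bs'$.

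So let $d\ge1$, and factorize~$\bc$ by Lemma~\ref{L:cut}.
For $1\le j\le d$, let~$z_j$ be the variable of depth $d-j$ whose first occurrence is leftmost among those lying in~$\bc$.
It exists because~$y$ encloses a variable of depth $d-1$, which encloses one of depth $d-2$, and so on.
If~$x$ does not occur in~$\ba$, put $\bp=1$ and $\ba'=\ba$.
Otherwise write $\ba=\ba'x\bb$, let~$z$ be a variable of least depth enclosed by~$x$, and put $\bp=xz$.
In this case~$x$ has depth at most~$d$, so $z\ne y$ and the first~$z$ lies in~$\bb$.
Call $x,y,z_1,\ldots,z_d$ and, if defined,~$z$ the \textit{chosen} variables.
Let~$\theta$ be the substitution $z\mapsto\bb$, $z_j\mapsto\bc_j$ that fixes~$x$ and~$y$.

Let~$g$ be a chosen variable with a second occurrence outside~$\bs$.
Its depth is $d-j+1$ for some~$j$ with $1\le j\le d$.
Then
\begin{itemize}
\item[$(*)$] the second~$g$ follows the first~$z_j$, and each variable of $\theta(g)$ occurs twice in $\ba\bs\bc_1\cdots\bc_j$.
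\end{itemize}
Indeed, $g$ encloses a variable of depth $d-j$.
The first occurrence of that variable is not in~$\bs$, and if $g=z$, it is not in~$\bb$ by the choice of~$z$.
So it lies in~$\bc$, which proves the first assertion.
The second is Lemma~\ref{L:cut}; for $g=z$, note that every variable whose first occurrence is in~$\bb$ has depth at least that of~$z$.

Applying~$(*)$ to $y,z_1,\ldots,z_{d-1}$ in turn shows that the first~$z_j$ lies in~$\bc_j$.
Now delete from $\bu\approx\bv$ all variables that are not chosen.
By~$(*)$, Lemma~\ref{L:rigid}(ii), and~(F2), the result can be written as
\[ \bp\,\bs\prod_{j=1}^d(z_j\bq_j)\approx\bp\,\bs'\prod_{j=1}^d(z_j\bq_j), \]
where each~$\bq_j$ consists of second occurrences.
This identity has at most $d+3=k+2$ variables.
Apply~$\theta$ and multiply by~$\ba'$ on the left.
By $(*)$ and~(F1), the factors $\theta(\bq_j)$ can be removed, which leaves $\ba\bs\bc\approx\ba\bs'\bc$.
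\end{proof}

\subsection{The varieties $\bH$, $\bL$, and $\bP$}

Let
\begin{align*}
\bH&=\var\{\idR,\ \idL,\ (xy)^2\approx(yx)^2,\ xhxy^2x\approx xhy^2x\},\\
\bP&=\var\{\idR,\ x^2y^2\approx y^2x^2,\ xyhxy\approx yxhxy,\ x^2yhy\approx xyxhy\approx yx^2hy\}.
\end{align*}
By Lemma~\ref{L:basic}(iii), the variety~$\bH$ satisfies~$\SO$.
Hence it also satisfies
\[ xyhxy\approx(xy)^2hxy\approx(yx)^2hyx\approx yxhyx\approx yxhxy. \]
In~$\bP$, later occurrences can be squared.
So $x^2y^2\approx y^2x^2$ gives~\idS, and $x^2yhy\approx yx^2hy$ gives \idD\ and then~\idO.
Also $xyxy\approx yxxy\approx yxyx$ in~$\bP$, so both varieties lie in~$\bJ_2$.

For a set~$W$ of words, let $\mathbf{Rq}\,W$ be the variety generated by the Rees quotient of the free monoid over the ideal of non-factors of words in~$W$.
It is a standard fact that $\mathbf{Rq}\,W\subseteq\bV$ if and only if every word in~$W$ is an isoterm for~$\bV$ \cite[Lemma~3.3]{Jac05}.
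Let
\[ \bL=\mathbf{Rq}\{\bx_m\mid m\ge1\}. \]
This variety is self-dual.
By~$(\dagger)$, it lies in~$\bJ_2$ and satisfies $\SD$ and $x^2h\approx hx^2$.

\begin{remark}
This is Lee's variety, defined by $x^3\approx x^2$, $x^2h\approx hx^2$, \idD, \idS, and the dual of~\idS.
Indeed, the last three identities imply every identity~\eqref{E2}.
A nontrivial identity~\eqref{E1} of~$\bL$ has a square on each side, as otherwise~$\bx_\ell$ would not be an isoterm, so it follows from the first two.
Now Proposition~\ref{P:reduction} applies.
The identity $x^2h\approx hx^2$ is missing from the basis printed in~\cite{GLZ26}, but Lee's variety is the one described and used there.
\end{remark}

\begin{lemma}[{compare \cite[Lemma~4.4]{Lee14}}]\label{L:L}
If\/ $\bV\subseteq\bJ_n$ and $\bL\nsubseteq\bV$, then $\bV$ satisfies~$\kappa_m$ for all large~$m$.
\end{lemma}

\begin{proof}
This is clear if~$\bV$ is commutative.
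Otherwise~$\bV$ satisfies a nontrivial identity $\bx_k\approx x^{f_0}\prod_{i=1}^k(h_ix^{f_i})$.
One may assume that some $f_i\ge2$: if not, insert~$x$ on both sides in each block with $f_i=0$, and exchange the sides.
Thus any $k+1$ disjoint factors~$x^s$ of a word can be used to produce a factor~$x^{2s}$.
By induction, some~$\bx_\ell$ equals in~$\bV$ a word with a factor~$x^n$, say in block~$i$.
Inserting~$x$ in block~$i$ on both sides does not change the latter word in~$\bV$.
So the~$x$ in block~$i$ of~$\bx_\ell$ can be squared, and~$\kappa_m$ holds for $m\ge\ell$.
\end{proof}

\begin{lemma}[{compare \cite[Lemma~3.3]{Gus25}}]\label{L:HP}
Suppose that $\bV\subseteq\bJ_n$ satisfies $\SD$ or~$\SO$, violates~\idQ, and contains neither~$\bH$ nor~$\bP$.
Then $\bV$ satisfies~$\rho_m$ for all large~$m$.
\end{lemma}

\begin{proof}
The variety~$\bV$ is noncommutative, so Proposition~\ref{P:reduction} and Lemma~\ref{L:support} apply.
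Call the word~$\bq$ in~\eqref{E2} \textit{unmixed} if no block contains both~$x$ and~$y$.
For $m\ge\ell$, an unmixed~$\bq$ can be turned into~$\br_m$, modulo $x^{n+1}\approx x^n$, by substituting for the~$t_i$ and multiplying on the right.

\medskip
\noindent\textsc{Case 1}: $\bV$ violates $xhx^n\approx x^nhx^n$.
Consider an identity~\eqref{E1} of~$\bV$ and the least~$i$ with $e_i,f_i>0$.
If $e_i=1<f_i$, then deleting all~$t_j$ except~$t_{i+1}$ and multiplying by~$x^n$ on the right gives $xhx^n\approx x^{f_i}hx^n$.
Iterating this contradicts the assumption of the case.
So $e_i=1$ if and only if $f_i=1$, and the identity follows from~\idR.

Since $\bP\nsubseteq\bV$, some identity~\eqref{E2} of~$\bV$ must therefore fail in~$\bP$.
By rule~(a), $\bp=1$.
If~$x$ occurred at least twice in~$\ba$, then (a) and $x^2yhy\approx yx^2hy$ would convert both sides into the same word $x^2y^j\bq$.
The same applies to~$y$.
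So the identity is $xy\bq\approx yx\bq$, and~$\bq$ is unmixed because~$\bP$ satisfies $xyhxy\approx yxhxy$.
This gives~$\rho_m$.

\medskip
\noindent\textsc{Case 2}: $\bV$ satisfies $xhx^n\approx x^nhx^n$.
It now suffices to prove $x^ny^n\br_m\approx y^nx^n\br_m$.
Under~$\SD$, rule~(a) gives $x^ny^n\approx(xy)^n\approx(yx)^n\approx y^nx^n$.
So let~$\bV$ satisfy~$\SO$.
Then~$\bV$, like~$\bH$, lies in~$\bJ_2$ and satisfies \idR, \idL, and~\idS.
In both varieties, $\bar x\bar y\bar x\approx\bar x\bar y\bar y\bar x\approx\be$.
Hence any product of $\bar x$'s and $\bar y$'s that involves both equals~$\be$, unless it lies in $x^+y^+\cup y^+x^+$.

The identities~\eqref{E1} of~$\bV$ follow from \idR\ and~\idL, so some identity~\eqref{E2} of~$\bV$ fails in~$\bH$.
After squaring each occurrence in~$\ba$ and~$\bb$, these words may be replaced by distinct members of $\{\bar x\bar y,\bar y\bar x,\be\}$.
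At least one side differs from $\bp\be\bq$ in~$\bH$, say $\bp\ba\bq$.
If $\bp\ne1$, then $\ba=\bar x\bar y$ by Lemma~\ref{L:basic}(iii); if $\bp=1$, this can be arranged by renaming.
The word~$\bq$ is unmixed, since \idL\ gives $\bar x\bar yh\bar x\bar y\approx\be h\bar x\bar y$.
Deleting~$h$ and multiplying by~$\bar x$ on the left shows that~$\bV$ satisfies $\bar x\bar y\bq\approx\be\bq$.
This identity and its copy with $x,y$ interchanged give $\bar x\bar y\br_m\approx\be\br_m\approx\bar y\bar x\br_m$.
\end{proof}

\subsection{Absence of finite generators}

\begin{lemma}\label{L:stable}
For each $m\ge1$, the following sets are stable:
\begin{enumerate}[\rm(i)]
\item for $\bF$, the set of words with variables exactly $z_0,\ldots,z_m$ in which $z_m$ is simple and, for each $i<m$, exactly one~$z_i$ precedes the first~$z_{i+1}$;
\item for $\bH$, the set $x^+y^+\prod_{i=1}^m(h_ix^+t_iy^+)$;
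\item for $\bP$, the set $xy\prod_{i=1}^m(h_ix^+t_iy^+)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first two defining identities only insert or remove occurrences preceded by two others.
A square factor containing the first~$z_i$ would force $i<m$ and would contain the first~$z_{i+1}$.
So squares contain no first occurrences, and $x^2y^2\approx y^2x^2$ also preserves the set.

(ii) and (iii) Use~$(\dagger)$.
In these words, distinct non-simple variables are adjacent at only one place, which involves the first~$y$ and, in~(iii), lies in a block of length two.
Hence no defining identity can be applied with~$x$ and~$y$ replaced by positive powers of distinct variables.
All other applications change only exponents that are allowed to vary.
\end{proof}

\begin{proposition}\label{P:nfg}
None of\/ $\bF$, $\bH$, $\bL$, $\bP$ is finitely generated.
\end{proposition}

\begin{proof}
Consider~$\varphi_m$ for~$\bF$, $\rho_m$ for~$\bH$ and~$\bP$, and~$\kappa_m$ for~$\bL$.
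For every $m\ge1$, the identity fails in its variety, by Lemma~\ref{L:stable} and the definition of~$\bL$.
So it suffices to show that it holds in each member with fewer than~$m$ generators.

Substitute words in the generators for the variables.
For some~$i$ with $1\le i\le m$, the word replacing the first~$z_i$ (for~$\bF$) or~$t_i$ (otherwise) consists of later occurrences, on both sides.
By~\idS, this variable may be interchanged with the next one on both sides.
For~$\bF$, the word~$\bw_m$ then begins with $\bw_{i-1}z_{i-1}$, and (F3) applies.
For~$\bH$ and~$\bP$, the word~$\br_m$ acquires a factor~$xy$, and $xyhxy\approx yxhxy$ applies.
For~$\bL$, both sides acquire a factor~$x^2$, and $x^2h\approx hx^2$ and $x^3\approx x^2$ apply.
\end{proof}

\section{Finitely generated almost Cross varieties}\label{S:fg}

The varieties $\bI$, $\bK$, $\bY_1$, $\bY_2$, $\bZ$ of~\cite{GLZ26} enter only through the following published facts.
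Part~(i) may be taken as their definition.

\begin{proposition}\label{P:known}
\begin{enumerate}[\rm(i)]
\item Each of these varieties is determined by the sets shown:
\[
\begin{array}{ll@{\qquad\quad}ll}
\bI: & xhyx^+ty^+; & \bY_1: & \{xhxyty\};\\[2pt]
\bK: & xhyy^+x^+; & \bY_2: & \{xhytxy\},\ \{xyhxty\};\\[2pt]
\bZ: & x^+hyy^+x^+,\ \ x^+yy^+hx^+. &&
\end{array}
\]
\item All five varieties are non-finitely based.
\end{enumerate}
\end{proposition}

\begin{proof}
For~$\bY_1$ and~$\bY_2$, see Jackson~\cite{Jac05}.
In the notation of O.\,B.~Sapir, the varieties $\bI$, $\bK$, $\bZ$ are generated by $M_\lambda(atba^+sb^+)$, $M_\lambda(bta^+b^+)$, and $M_\gamma(a^+tb^+a^+,a^+b^+ta^+)$; see \cite[Theorems~7.2(v) and~4.3(iv)]{Sap21} and \cite[Section~2.3]{GS22}.
The congruence classes named in these generators are the sets in~(i).
By \cite[Corollaries~3.6 and~6.4]{Sap21}, a variety contains one of these generators exactly when its classes are stable.
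Part~(ii) is proved for~$\bI$ in~\cite{Gus20}, for~$\bK$ in \cite[Proposition~5.1]{GS22}, and for~$\bZ$ in~\cite{ZL16} and \cite[Corollary~5.5]{Sap21}.
\end{proof}

By~(i), the varieties $\bY_1,\bY_2,\bZ$ are self-dual, and by~$(\dagger)$ all five lie in~$\bJ_2$.

\begin{proposition}\label{P:sorting}
Suppose that $\bV\subseteq\bJ_n$ contains none of\/ $\bI,\dual\bI,\bK,\dual\bK,\bY_1,\bY_2,\bZ$.
Then $\bV$ or its dual satisfies~$\SD$, satisfies~$\SO$, or is contained in~$\bF$.
\end{proposition}

\begin{proof}
The hypothesis is self-dual, and commutative varieties satisfy~$\SD$.
So let~$\bV$ be noncommutative; Lemma~\ref{L:basic}(i) will be used without mention.

Suppose first that $xhx$ is an isoterm.
Consider an identity of~$\bV$ with one side equal to $xhxyty$, $xhytxy$, or $xyhxty$.
Deleting all but two variables shows that each occurrence of~$x$ and~$y$ keeps its position relative to~$h$ and~$t$.
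So the identity can only interchange the adjacent~$x$ and~$y$.
Thus excluding~$\bY_1$ gives~\idD, and excluding~$\bY_2$ gives \idS\ or its dual, as required.

Otherwise~$\bV$ satisfies $xhx\approx x^phx^q$ with $p+q\ge2$ and $(p,q)\ne(1,1)$.
By duality, let $q\ge2$.
The identity $xhx\approx hx^2$ implies the dual of~$\SD$, so assume that it fails in~$\bV$.
Then $p+q\ge3$, and deleting~$h$ gives $x^2\approx x^3$.
Hence $\bV\subseteq\bJ_2$, and \idR\ holds because $q\ge2$.
If~$\bV$ satisfies $x^2h\approx x^2hx$, then $x^2y^2\approx(x^2y^2)^2\approx(y^2x^2)^2\approx y^2x^2$ and $\bV\subseteq\bF$.
So assume that this identity fails too.

An identity $x^2h\approx x^ihx^j$ with $j\ge1$ would give $x^2h\approx x^2hx$ on multiplying by~$x^2$ on the left.
An identity $hx^2\approx x^ihx^j$ with $i\ge1$ would give $hx^2\approx x^2hx^{2j}$, and so $hx^2\approx xhx^2\approx xhx$.
Therefore
\begin{equation}\label{D:stable}
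\text{the sets }\ xx^+h,\quad hxx^+,\quad\text{and hence }\ x^+hx^+\ \text{ are stable for }\bV.
\end{equation}

\medskip
\noindent\textsc{Case 1}: $\bV$ satisfies~\idL.
The conditions \idR, \idL, and~\eqref{D:stable} together are self-dual.
Since $\bZ\nsubseteq\bV$, one may thus assume that $x^+hyy^+x^+$ is not stable.
All words of this set equal $xhy^2x$ in~$\bV$, so $xhy^2x$ equals a word outside it.
By~\eqref{D:stable}, that word is $x^ih\bw$, where $i\ge1$ and~$\bw$ has a factor~$xy$.
By~\idL, one can take $i=1$, and Lemma~\ref{L:basic}(iii) gives~$\SO$.

\medskip
\noindent\textsc{Case 2}: $\bV$ violates~\idL.
By \eqref{D:stable} and~\idR, the set $xhx^+$ is stable.
As in Case~1, excluding~$\bK$ gives an identity $xhy^2x\approx xh\bw$ in which~$\bw$ has a factor~$xy$.
So \idS\ holds by Lemma~\ref{L:basic}(iii).
Since $\bI\nsubseteq\bV$, the word $xhyxty$ equals a word outside $xhyx^+ty^+$.
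By \eqref{D:stable} and the stability of $xhx^+$, that word is $xhx^iyx^jty^k$ with $i,k\ge1$.
Substituting~$xt$ for~$t$ and using \idR\ gives~\idO.
\end{proof}

\section{Characterization of Cross varieties}\label{S:main}

The varieties under consideration are the following subvarieties of~$\bJ_2$:
\begin{equation}\label{D:14}
\bF,\ \ \dual\bF,\ \ \bH,\ \ \dual\bH,\ \ \bI,\ \ \dual\bI,\ \ \bK,\ \ \dual\bK,\ \ \bL,\ \ \bP,\ \ \dual\bP,\ \ \bY_1,\ \ \bY_2,\ \ \bZ.
\end{equation}

\begin{lemma}\label{L:antichain}
The varieties in~\eqref{D:14} are pairwise incomparable.
\end{lemma}

\begin{proof}
The varieties $\bF,\bH,\dual\bH,\bI,\bK,\bP,\bZ$ satisfy~\idR, and the other seven do not.
The varieties $\bL,\bY_1,\bY_2$ satisfy $x^2h\approx hx^2$, and the other eleven do not.
By duality, it remains to show that no variety heading a row below contains another member of its own group.
Each row lists identities of that variety, with $n=2$, followed in brackets by varieties that violate them.
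\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|l}
\bF & x^2hx\approx x^2h\ \ [\bH,\dual\bH,\bI,\bK,\bP,\bZ]\\
\bH & \idL\ [\bF,\bI,\bK,\bP];\quad \idS\ [\dual\bH,\bZ]\\
\bI & \idQ\ [\bH,\dual\bH,\bP,\bZ];\quad \varphi_2\ [\bF];\quad \idS\ [\bK]\\
\bK & \idQ\ [\bH,\dual\bH,\bP,\bZ];\quad \varphi_2\ [\bF];\quad \idO\ [\bI]\\
\bP & \idD\ [\bF,\bH,\dual\bH,\bI,\bK,\bZ]\\
\bZ & \idL\ [\bF,\bI,\bK,\bP];\quad \rho_2\ [\bH];\quad \text{the dual of }\rho_2\ [\dual\bH]\\ \hline
\bL & \idD\ [\bY_1];\quad \idS\ [\bY_2]\\
\bY_1 & xhxtx\approx x^2ht\ \ [\bL];\quad \idS\ [\bY_2]\\
\bY_2 & xhxtx\approx x^2ht\ \ [\bL];\quad \idD\ [\bY_1]
\end{array}
\]
For every failure claimed, one application of the identity takes a word out of a stable set: a set in Lemma~\ref{L:stable} with $m=2$, the set $\{\bx_2\}$, a set in Proposition~\ref{P:known}(i), or the reverse of one of these.

The identities claimed for $\bF,\bH,\bL,\bP$ were noted in Section~\ref{S:nfg}.
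For the others, apply~$(\dagger)$ to the words in Proposition~\ref{P:known}(i), and call a maximal factor that is a power of one variable a \textit{run}.
Where \idR\ or \idL\ is claimed, it only changes exponents within their allowed ranges.
For~$\bI$ and~$\bK$, all squares of a variable lie in one run, which gives~\idQ, and no block has three runs, which gives~$\varphi_2$.
For~$\bK$ and~$\bZ$, the variables $x,y$ form only three runs, so \idO\ and~$\rho_2$ act only as consequences of~\idR.
For~$\bI$ and~$\bY_1$, later occurrences of distinct variables are never adjacent, which gives~\idS.
For~$\bY_2$, no later occurrence is adjacent to a first~$x$ or~$y$, which gives~\idD.
Finally, the words for~$\bY_1$ and~$\bY_2$ contain no square and no variable three times, which gives $x^2h\approx hx^2$ and $xhxtx\approx x^2ht$.
\end{proof}

\begin{theorem}[{Gusev, Lee, and Zhang \cite[Theorem~5.1]{GLZ26}}]
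The Cross varieties of $J$-trivial monoids are exactly the varieties of $J$-trivial monoids that contain no variety in~\eqref{D:14}.
The 14 varieties in~\eqref{D:14} are almost Cross, and there are no other almost Cross varieties of $J$-trivial monoids.
\end{theorem}

\begin{proof}
By Propositions~\ref{P:nfg} and~\ref{P:known}(ii), no variety in~\eqref{D:14} is Cross.
So by Lemma~\ref{L:Cross}, none is contained in a Cross variety.

Conversely, let $\bV\subseteq\bJ_n$ contain none of them.
The list is closed under duality, so by Proposition~\ref{P:sorting} one may assume that~$\bV$ is contained in~$\bF$ or satisfies $\SD$ or~$\SO$.
In the first case $\bV\ne\bF$, and~$\bV$ is Cross by Proposition~\ref{P:F}.
In the second, Lemmas~\ref{L:L} and~\ref{L:HP} show that for large~$m$, the variety~$\bV$ satisfies~$\kappa_m$ and one of \idQ\ and~$\rho_m$.
So~$\bV$ is Cross by Proposition~\ref{P:bound}.

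By Lemma~\ref{L:antichain}, a proper subvariety of a member of~\eqref{D:14} contains no member of the list, and is therefore Cross.
Hence all 14 varieties are almost Cross.
Any almost Cross variety of $J$-trivial monoids contains one of them, and equals it by minimality.
\end{proof}

\end{document}
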